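# Synchronization of chaotic systems: The optimal time-average criterion and exact thresholds for the Lorenz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Rulkov gave a sufficient condition, in terms of time averages of the Jacobian, for linear stability of drive/response synchronization. We find the best possible condition of this kind. Among all systems whose Jacobians have a given distribution, the largest transverse Lyapunov exponent equals the infimum, over all norms, of the averaged logarithmic norm. This gives the best constant in the Brown–Rulkov inequality. We then find the exact coupling at which Lorenz systems synchronize for every driving trajectory and every initial error. For σ = 10, b = 8/3 and all r > 1, the threshold is σ(r − 1) for x-driving and r − 1 for y-driving. For any undirected network coupled through x, the threshold for the algebraic connectivity is σ(r − 1). All proofs are analytical.

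**A coupling that synchronizes two chaotic systems along one trajectory may fail along another. Guaranteed couplings are usually found from estimates, and it is seldom known how much these estimates give away. This paper removes that uncertainty in two settings. In the first, only the statistics of the driving trajectory are known, and we identify exactly which couplings can be guaranteed. In the second, the systems obey the Lorenz equations. For driving through either of the two usable variables, we prove that a coupling which stabilizes the fixed point at the origin synchronizes the systems from all initial conditions.**

## I. Introduction

The stability of synchronous motion in coupled chaotic systems has been studied since the work of Fujisaka and Yamada [1]. Brown and Rulkov [2] asked how to design a coupling for which stability is guaranteed. They split the transverse Jacobian into its time average and a fluctuation, and proved stability when the decay rate of the average exceeds the mean size of the fluctuation. They conjectured that this splitting is the most favorable one. Following Hunt and Ott [3], they also proposed that fixed points and short periodic orbits decide the stability of the whole synchronization manifold.

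Our question is: "What is the weakest coupling for which synchronization can be guaranteed?" Three lines of earlier work bear on it.

The first uses Lyapunov functions and logarithmic norms [4–6]. Every norm gives a sufficient condition, either pointwise or averaged in time. For the pointwise conditions there is a classical converse: if only the *set* of values of the Jacobian is known, optimizing over norms gives the worst possible growth rate [7]. That converse ignores how often each value occurs, which is the information that Ref. [2] exploits.

The second uses the full dynamics. It includes normal Lyapunov exponents [8], the master stability function [9], and state-dependent metrics [10]. Oeri and Goluskin [11] turned such a characterization into convergent numerical bounds on the largest exponent over all trajectories. These conditions can be exact, but they require solving the variational equation or finding an auxiliary function. A bound on exponents also controls only small errors.

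The third concerns the Lorenz system. Leonov's method shows that the largest Lyapunov exponent of the *uncoupled* system occurs at the origin [11,12]. This settles linear stability when all three variables are coupled equally. For coupling through one variable, the global results we know of are only sufficient [13,14]. For example, the network bound of Belykh, Belykh and Hasler [13] is $b(b+1)(r+\sigma)^2/[16(b-1)]-\sigma$, which grows quadratically in $r$.

This paper has two main results. The first, Eq. (9), is a converse theorem for time averages. It shows that the averaged logarithmic norm, optimized over all norms, cannot be improved by any test based on the distribution of the Jacobian. The sufficiency half is classical, and the new half is that the bound is always attained.

The second is a set of exact global thresholds for Lorenz systems, Eqs. (20), (27) and (A2). For x- and y-driving they prove the proposal of Ref. [2] in a strong form: one fixed point decides stability, even for errors of arbitrary size.

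Section II derives the optimal criterion, and Section III compares it with earlier ones. Section IV treats the Lorenz system, and Section V gives a summary. Appendix A deals with networks. Appendix B contains the estimates needed for y-driving.

## II. Theory Part I: The Optimal Criterion

In this section we compute the largest transverse growth rate that is compatible with given statistics of the Jacobian.

As in Ref. [2], the drive and response are

$$\dot{\mathbf x}=\mathbf F(\mathbf x;t),\qquad \dot{\mathbf y}=\mathbf F(\mathbf y;t)+\mathbf E(\mathbf x-\mathbf y),\tag{1}$$

with $\mathbf x,\mathbf y\in\mathbb R^d$ and $\mathbf E(\mathbf 0)=\mathbf 0$. To first order the error obeys

$$\dot{\mathbf w}=M(t)\mathbf w,\qquad M(t)=D\mathbf F(\mathbf x(t);t)-D\mathbf E(\mathbf 0).\tag{2}$$

Let $\Phi(t)$ be the propagator and put $\lambda[M]=\limsup_{t\to\infty}t^{-1}\ln\|\Phi(t)\|$. Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is its operator norm.

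We say that a bounded measurable signal $M(t)$ has *distribution* $\nu$ if

$$\langle f(M)\rangle\equiv\lim_{t\to\infty}\frac1t\int_0^tf(M(s))\,ds=\int f\,d\nu\tag{3}$$

for every continuous $f$. For an autonomous flow on a compact set, a distribution exists on fixed points, on periodic orbits, and on almost every trajectory of any invariant measure.

For a norm $N$ on $\mathbb R^d$, the logarithmic norm is

$$\mu_N(M)=\lim_{h\downarrow0}\frac{\|e^{hM}\|_N-1}{h}.\tag{4}$$

It is continuous and convex in $M$, and is at least the real part of each eigenvalue of $M$. Solutions of Eq. (2) satisfy Coppel's inequality, $N(\mathbf w(t))\le N(\mathbf w(t_0))\exp\int_{t_0}^t\mu_N(M)\,ds$ [4]. Therefore

$$\lambda[M]\le\Gamma(\nu)\equiv\inf_N\int\mu_N\,d\nu .\tag{5}$$

The number $\Gamma$ is finite because $\mu_N(M)\ge\operatorname{Tr}M/d$.

Now let $\nu$ be any probability measure with compact support $\mathcal S$. We construct, in three steps, a signal that attains the bound.

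Call a piecewise constant function $\omega:[0,\tau]\to\mathcal S$ a *word* of length $\tau$. Let $\Phi_\omega$ be its propagator, let $\nu_\omega$ be the distribution of its values, and put $\ell_\omega=\tau^{-1}\ln\|\Phi_\omega\|$.

**1. A bound on words produces a norm.** Suppose that for some $\tau>0$ and some continuous $f$ on $\mathcal S$,

$$\ell_\omega\le\int f\,d\nu_\omega\quad\text{for all words of length }\tau .\tag{6}$$

Adapting the construction of Rota and Strang [7], define

$$N(\mathbf w)=\sup_\omega\ \exp\Big[-\int f(\omega(t))\,dt\Big]\,|\Phi_\omega\mathbf w| ,\tag{7}$$

where $\omega$ runs over words of all lengths, including zero.

Cut a word into blocks of length $\tau$ and one shorter remainder. By Eq. (6), each block contributes a factor of at most one. The remainder contributes a bounded factor. Thus $|\mathbf w|\le N(\mathbf w)\le C|\mathbf w|$, and $N$ is a norm.

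Restricting the supremum to words that begin with the value $M$ for a time $h$ gives $N(e^{hM}\mathbf w)\le e^{hf(M)}N(\mathbf w)$. Hence $\mu_N\le f$ on $\mathcal S$, and so Eq. (6) implies $\Gamma\le\int f\,d\nu$.

**2. Mixtures of words reach $\Gamma$.** This step is a convex duality argument of the kind used for Lyapunov spectra [15]. Fix $\tau$. Let $\mathcal C$ be the closed convex hull of the pairs $(\nu_\omega,\ell)$, where $\omega$ has length $\tau$ and $\ell\le\ell_\omega$. Measures carry the weak-* topology.

Suppose $(\nu,\Gamma)\notin\mathcal C$. The Hahn–Banach theorem then gives a number $\alpha$ and a continuous $f$ with

$$\alpha\ell-\int f\,d\nu_\omega\le0<\alpha\Gamma-\int f\,d\nu\tag{8}$$

for all such pairs. (The separating constant has been absorbed into $f$.)

Letting $\ell\to-\infty$ shows that $\alpha\ge0$. If $\alpha=0$, constant words give $f\ge0$, which contradicts the second inequality. We may therefore take $\alpha=1$. The first inequality is then Eq. (6), and the second contradicts step 1. Hence $(\nu,\Gamma)\in\mathcal C$.

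Now approximate convex weights by rationals. For each integer $n\ge1$ we obtain a finite list of words of length $n$, with repetitions allowed, that has two properties. The mean of $\nu_\omega$ over the list is within $1/n$ of $\nu$, in a fixed metric for weak convergence. The mean of $\ell_\omega$ is at least $\Gamma-1/n$.

**3. The words can be joined without loss.** We use rotations, an idea due to Millionshchikov [16]. Follow one nonzero solution $\mathbf w(t)$. Before each word $\omega$, apply for one unit of time a constant skew-symmetric matrix of norm at most $\pi$. Choose it to turn $\mathbf w$ onto a line most expanded by $\Phi_\omega$. The rotation preserves $|\mathbf w|$, and the word then multiplies $|\mathbf w|$ by exactly $\|\Phi_\omega\|$.

Call one such pass through list $n$ a round. As $n\to\infty$, the distribution of a round tends to $\nu$, because rotations occupy a fraction $1/(n+1)$ of it. The growth rate of $|\mathbf w|$ over a round is at least $(\Gamma-1/n)\,n/(n+1)$.

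Repeat rounds of list $n$ until the elapsed time is at least $n$ times the duration of a round of list $n+1$. Then pass to list $n+1$. The unfinished round always takes up a vanishing fraction of the elapsed time. The resulting bounded signal therefore has distribution $\nu$ and satisfies $\lambda[M]\ge\Gamma$.

The signal can be made smooth. Suppose $\|M\|\le m_0$. Interpolate across the jumps, on intervals of finite total length, so that the new signal $\tilde M$ satisfies $\int_0^\infty e^{2m_0t}\|\tilde M-M\|\,dt<\infty$. The distribution is unchanged. The matrix $\Phi^{-1}\tilde\Phi$ solves a linear equation with integrable coefficients, so it and its inverse are bounded. The exponent is therefore unchanged too.

We have proved that, for every compactly supported probability measure $\nu$,

$$\boxed{\ \max\{\lambda[M]:M\text{ bounded, with distribution }\nu\}=\inf_N\int\mu_N\,d\nu\ }\tag{9}$$

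and that a smooth signal attains the maximum. The corresponding criterion for synchronization is

$$\big\langle\mu_N\big(D\mathbf F-D\mathbf E(\mathbf 0)\big)\big\rangle<0\quad\text{for some norm }N.\tag{10}$$

If Eq. (10) holds, the transverse exponent is negative. If it fails, take a maximizing signal $\tilde M$ and form the vector field

$$\tilde{\mathbf F}(\mathbf q;t)=\dot{\mathbf x}(t)+[\tilde M(t)+D\mathbf E(\mathbf 0)]\,(\mathbf q-\mathbf x(t)).$$

This system has the form (1). It has the same driving trajectory, the same coupling, and the same time average of every continuous function of the Jacobian. Its transverse exponent is $\Gamma\ge0$. Consequently, **every test that certifies a negative exponent for the systems (1) from such averages implies Eq. (10).**

For a fixed norm, the left side of Eq. (10) is convex in $D\mathbf E(\mathbf 0)$. Choosing the best member of a convex family of available couplings is then a convex problem.

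## III. Theory Part II: Explicit Estimates

We next place $\Gamma$ between two quantities that are easy to evaluate, and show that the gain over earlier criteria is strict.

Let $A=\langle M\rangle$ be diagonalized by $P$, and let $\Lambda_1$ be an eigenvalue of largest real part. Put $K=P^{-1}(M-A)P$. The rigorous criterion of Ref. [2] is

$$\Re\Lambda_1+\langle\|K\|_F\rangle<0,\tag{11}$$

where $\|\cdot\|_F$ is the Frobenius norm. The approximate criterion of Ref. [2] is $\Re\Lambda_1<0$.

By convexity, $\langle\mu_N(M)\rangle\ge\mu_N(A)\ge\Re\Lambda_1$ for every norm.

For an upper bound take $N(\mathbf w)=|P^{-1}\mathbf w|$. Let $H$ be the Hermitian part of $K$, and let $\mathbf e$ be a unit eigenvector for its largest eigenvalue. Then $\mu_N(M)\le\Re\Lambda_1+\mathbf e^\dagger H\mathbf e$. The Cauchy–Schwarz inequality gives

$$\mathbf e^\dagger H\mathbf e-\frac{\operatorname{Tr}H}{d}=\operatorname{Tr}\Big[H\Big(\mathbf e\mathbf e^\dagger-\frac Id\Big)\Big]\le\sqrt{1-1/d}\ \|K\|_F .$$

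Since $\langle H\rangle=0$, we obtain

$$\Re\Lambda_1\ \le\ \Gamma\ \le\ \Re\Lambda_1+\sqrt{1-1/d}\ \langle\|K\|_F\rangle .\tag{12}$$

Thus the approximate criterion is necessary for any guarantee based on averages, and Eq. (11) can be relaxed by the factor $\sqrt{1-1/d}$. Three examples complete the comparison.

1. *The factor is the best possible.* Let $M$ equal each of the $d$ coordinate projections with frequency $1/d$. Then $A=I/d$, and with $P=I$ we have $\|K\|_F=\sqrt{1-1/d}$. The upper bound in Eq. (12) equals 1. Every value of $M$ has the eigenvalue 1, so $\Gamma=1$.

2. *The mean is not always the best splitting.* Let $d=1$, with $M=-2$ for three quarters of the time and $M=2$ otherwise. With $A=\langle M\rangle=-1$, the left side of Eq. (11) is $1/2$. With $A=-2$ it is $-1$. The conjecture of Ref. [2] is therefore false.

3. *Quadratic norms do not suffice.* Give equal frequencies to the four matrices
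$$-\begin{pmatrix}1&\pm1\\0&0\end{pmatrix},\qquad-\begin{pmatrix}0&0\\\pm1&1\end{pmatrix}.$$
Each has a zero eigenvalue and has $\mu_N=0$ in the maximum norm, so $\Gamma=0$. Each has the form $-\mathbf e\mathbf f^T$ with $\mathbf f^T\mathbf e=1$. In a quadratic norm $|\cdot|_Q$ with $\det Q=1$, its logarithmic norm is $(|\mathbf e|_Q|\mathbf f|_{Q^{-1}}-1)/2$. Hadamard's inequality gives $|\mathbf e_1|_Q|\mathbf e_2|_Q\ge1$ and $|(1,1)|_{Q^{-1}}|(1,-1)|_{Q^{-1}}\ge2$. By the inequality of arithmetic and geometric means, $\langle\mu\rangle\ge(\sqrt2-1)/2$. If we add the coupling $\epsilon I$, Eq. (10) holds for every $\epsilon>0$, while every constant quadratic norm needs $\epsilon>0.2$.

## IV. Lorenz Example

We now determine the couplings that synchronize Lorenz systems from all initial conditions. The drive is

$$\dot x=\sigma(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=xy-bz,\tag{13}$$

with $\sigma,b>0$ and $r>1$. The response $(\hat x,\hat y,\hat z)$ has the linear coupling $\operatorname{diag}(\epsilon_1,\epsilon_2,\epsilon_3)$ with $\epsilon_i\ge0$. Put

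$$(u,v,w)=(\hat x-x,\ \hat y-y,\ \hat z-z),\qquad(a_1,a_2,a_3)=(\sigma+\epsilon_1,\ 1+\epsilon_2,\ b+\epsilon_3).$$

We say that synchronization is *global* if the error tends to zero exponentially for all initial conditions of both systems.

At the origin, the larger transverse eigenvalue in the $(u,v)$ plane is

$$\Lambda_0=\tfrac12(R-a_1-a_2),\qquad R=\sqrt{(a_1-a_2)^2+4\sigma r}.\tag{14}$$

It is negative exactly when $a_1a_2>\sigma r$.

If $a_1a_2<\sigma r$ and the drive rests at the origin, the response has the nonzero equilibria

$$\hat z=r-a_1a_2/\sigma,\qquad\hat y=a_1\hat x/\sigma,\qquad\hat x^2=\sigma a_3\hat z/a_1 .$$

Global synchronization then fails. In particular it always fails for z-driving. At the classical parameter values the origin lies on the chaotic attractor [17].

Two facts will be used repeatedly. First, $V=y^2+(z-r)^2$ satisfies

$$\tfrac12\dot V=-y^2-bz(z-r).\tag{15}$$

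For $b>1$ the right side is at most $-V+b^2r^2/[4(b-1)]$. For $b=8/3$ this gives $\limsup V\le16r^2/15$. The first of Eqs. (13) gives the same bound for $\limsup x^2$.

Second, suppose that $W\ge0$ is nonincreasing and

$$\int_t^\infty W\le C\,W(t)\quad\text{for all }t\ge t_0 .\tag{16}$$

Then $W(t+2C)\le W(t)/2$, so $W$ decays exponentially.

### A. x-driving

Here a single norm suffices. Assume, more generally, that $b\le4$ and $a_2\le a_3$. The exact error equations are

$$\dot u=-a_1u+\sigma v,\qquad\dot v=(r-z)u-a_2v-\hat xw,\qquad\dot w=yu+\hat xv-a_3w.\tag{17}$$

Take $N^2=(r/\sigma)u^2+v^2+w^2$. This weight, and the use of Eq. (15) below, follow the estimates for the uncoupled system [12]. The terms containing $\hat x$ cancel, leaving

$$\tfrac12\frac{dN^2}{dt}\le-a_1\frac r\sigma u^2+\sqrt G\,|u|\sqrt{v^2+w^2}-a_2(v^2+w^2),\qquad G=(2r-z)^2+y^2 .$$

Because $b\le4$,

$$G-4r^2\le4z(z-r)+4y^2/b=-2\dot V/b .$$

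Take the larger eigenvalue of the quadratic form, and bound the square root by its tangent line at $G=4r^2$. This gives

$$\mu_N\le\tfrac12\Big[\sqrt{(a_1-a_2)^2+\sigma G/r}-a_1-a_2\Big]\le\Lambda_0-\frac{\sigma\dot V}{2brR}.\tag{18}$$

Integrating, and using $V\ge0$, we find

$$N(t)\le\exp\Big[\frac{\sigma V(t_0)}{2brR}\Big]\,e^{\Lambda_0(t-t_0)}\,N(t_0).\tag{19}$$

Synchronization is therefore global whenever $a_1a_2>\sigma r$. For x-driving with $1\le b\le4$, it is global above, and fails to be global below,

$$\boxed{\ \epsilon_1^{(c)}=\sigma(r-1).\ }\tag{20}$$

Equation (18) also holds for the linearized equations. Above this threshold, Eq. (10) is thus satisfied on every invariant measure.

By contrast, Eq. (11) can fail at every coupling strength. Suppose $\epsilon_3=0$ and $\langle x\rangle=\langle y\rangle=0$. Then $-b$ is an eigenvalue of $A$. The fluctuation $M-A$ has eigenvalues $0$ and $\pm ix$, so $\|K\|_F\ge\sqrt2|x|$. Equation (11) therefore requires $\sqrt2\langle|x|\rangle<b$.

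At the parameters $(\sigma,b,r)=(10,8/3,60)$ of Ref. [2] we have $\limsup|x|<62$. Since $\langle x^2\rangle=b\langle z\rangle$, the requirement forces $\langle z\rangle<44$. Reference [2] reports $\langle x\rangle=\langle y\rangle=0$ and $\langle z\rangle\approx55$ on its periodic and chaotic trajectories. On these, Eq. (11) certifies neither x-driving nor y-driving.

### B. y-driving

This case is harder, and we use a norm that depends on the state. Let $\sigma=10$, $b=8/3$ and $\epsilon_1=\epsilon_3=0$, and suppose that $c\equiv1+\epsilon_2>r$. Equation (19) covers $c\le8/3$, so assume $c>8/3$.

Let a bar denote the mean of a drive variable and the corresponding response variable. Then $\dot u=\sigma(v-u)$ and $\dot v=(r-\bar z)u-cv-\bar xw$, without approximation. With $\gamma=\sigma+c$, eliminating $v$ gives

$$\ddot u+\gamma\dot u+\sigma(c-r+\bar z)u+\sigma\bar xw=0 .\tag{21}$$

Both systems obey the classical identity

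$$\frac d{dt}\Big(\sigma z-\frac{x^2}2\Big)=-b\Big(\sigma z-\frac{x^2}2\Big)+\Big(\sigma-\frac b2\Big)x^2,$$

because it does not involve the equation for $y$.

Use $\gamma t$ as the time variable, denote derivatives by primes, and put

$$\begin{gathered}\beta=\frac b\gamma,\qquad k=\frac{2\sigma-b}\gamma=\frac{13}2\beta,\qquad\delta=\frac{\sigma(c-r)}{\gamma^2}>0,\\ X=\frac{\bar x}\gamma,\qquad\xi=\frac{x^2+\hat x^2}{4\gamma^2},\qquad\chi=\xi+X^2,\qquad\eta=\frac{\sigma\bar z}{\gamma^2}-\xi,\qquad p=\frac{\sigma w-\bar xu}\gamma .\end{gathered}\tag{22}$$

Note that $X^2\le2\xi$, so $\xi\le\chi\le3\xi$. Equation (21), together with the difference and the mean of the identity for the two systems, becomes

$$u''+u'+(\delta+\eta+\chi)u+Xp=0,\qquad p'=-\beta p+kXu,\qquad\eta'=-\beta\eta+k\xi .\tag{23}$$

We regard the first two equations as a linear system for $(u,u',p)$. Its coefficients are bounded (Appendix B).

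Subtracting $\eta(0)e^{-\beta t}$ from $\eta$ makes it nonnegative and preserves the third equation. It changes one coefficient of the linear system by a term that tends to zero. By Gronwall's inequality, such a change does not affect uniform exponential stability. We may therefore assume $\eta\ge0$.

Put $n=u'$ and $s=u+n$. Our Lyapunov function is $W=hW_0$, where

$$\begin{gathered}W_0=s^2+n^2+2(\delta+T)u^2+\frac2kp^2,\\ T=\max\Big(\eta,\ \frac32\eta-\beta\Big),\qquad h=\exp\Big[-2\int_0^\eta\frac{d\theta}{\max(\theta,2\beta)}\Big].\end{gathered}\tag{24}$$

It lies between two positive multiples of $u^2+n^2+p^2$.

Let $\rho=\eta'/\max(\eta,2\beta)$. Differentiating, and using $2un=s^2-n^2-u^2$, gives $W'=-2h\mathcal Q$ almost everywhere, with

$$\begin{aligned}\mathcal Q={}&(\eta+\chi-T+\rho)s^2+(1-\eta-\chi+T+\rho)n^2+\big[(\delta+T)(1+2\rho)-T'\big]u^2\\&+\frac2k(\beta+\rho)p^2-Xp\,(s-3n).\end{aligned}\tag{25}$$

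Here $T'$ is the time derivative of $T$.

Appendix B proves that there is a constant $\kappa_0>0$ such that, after a transient,

$$\mathcal Q\ge\kappa_0n^2+\tfrac12\delta u^2 .\tag{26}$$

Thus $W$ is nonincreasing and $\int_t^\infty(u^2+n^2)\le CW(t)$. The equation for $p$ gives $(p^2)'\le-\beta p^2+Cu^2$, so $\int_t^\infty p^2$ obeys a bound of the same form.

Equation (16) follows, with one constant for all solutions of the linear system. That system is therefore uniformly exponentially stable, and $(u,v,w)$ decays exponentially.

For $\sigma=10$, $b=8/3$ and every $r>1$, synchronization by y-driving is thus global above, and fails to be global below,

$$\boxed{\ \epsilon_2^{(c)}=r-1.\ }\tag{27}$$

At $r=60$, Eqs. (20) and (27) give 590 and 59. Reference [2] obtained these numbers for infinitesimal perturbations of one fixed point. They are in fact the thresholds for all trajectories and all perturbations.

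## V. Summary

Equation (9) gives the exact worst-case transverse exponent for given statistics of the Jacobian. The resulting criterion, Eq. (10), contains the criterion of Brown and Rulkov and every other valid test based on those statistics. For Lorenz systems, Eqs. (20), (27) and (A2) give thresholds for global synchronization that cannot be lowered.

These results have limits. The worst case in Eq. (9) is taken over the time-dependent systems (1), so a particular system may synchronize even though Eq. (10) fails. Typical Lorenz trajectories can synchronize at couplings well below the global thresholds [2]. We have not treated couplings exactly at threshold, or mixed couplings with $a_2>a_3$. Equation (27) is proved only for the classical $\sigma$ and $b$.

A last remark concerns noise, which can defeat a purely linear analysis by pushing the response out of the basin of the synchronized state. Under the hypotheses of Section IV A this cannot happen when $\Lambda_0<0$. Equation (18) does not depend on the state of the response. If a bounded disturbance is added to the response, Eq. (19) and variation of constants bound the eventual error by a fixed multiple of the size of the disturbance.

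## Appendix A: A related problem, mutually coupled networks

In this appendix we find the threshold for networks. Let $1\le b\le3$, $\sigma>0$ and $r>1$. With $Y=y/r$ and $Z=z/r$, consider

$$\dot x_i=\sigma(rY_i-x_i)-\sum_jL_{ij}x_j,\qquad\dot Y_i=x_i(1-Z_i)-Y_i,\qquad\dot Z_i=x_iY_i-bZ_i .\tag{A1}$$

Here $L$ is the Laplacian of a finite weighted undirected graph, with eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$.

The correction $\dot V$ in Eq. (18) differs from node to node, so that estimate cannot simply be summed. We instead build the correction into a metric on the $(Y,Z)$ plane, following the idea of differential dissipativity [18].

Consider the $(Y,Z)$ equations with an arbitrary input $x(t)$, and put $\Delta=Y^2+Z^2-2Z$. Then

$$-\tfrac12\dot\Delta=\Delta+(b-1)Z^2+(2-b)Z\ \ge\ \tfrac b3(Y^2+3Z^2-3Z)\ \ge\ \tfrac b3\big(\Delta-\tfrac18\big).$$

Every solution therefore enters the disc $\mathcal D=\{\Delta\le1/6\}$ and stays there.

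On $\mathcal D$ define

$$g=e^\phi,\qquad\phi=\frac3{2b}\max(\Delta,0),\qquad\varrho=-\tfrac12\dot\phi .$$

Let $(u,v,w)$ now denote an infinitesimal variation of $(x,Y,Z)$. Since $b\ge1$,

$$\tfrac12\frac d{dt}\big[g(v^2+w^2)\big]\le gu\,[(1-Z)v+Yw]-g(1+\varrho)(v^2+w^2).$$

The right side is at most $u^2-uv$ provided that $4g(1+\varrho)\ge[1+g(1-Z)]^2+g^2Y^2$. This condition is equivalent to

$$2Z+4\varrho\ \ge\ 2\cosh\phi-2+e^\phi\Delta .$$

If $\Delta\le0$, then $Z\ge0$ and $\phi=0$, and $\varrho=0$ at almost all such times. The condition holds.

If $0<\Delta\le1/6$, we use $Z\ge-\Delta/2$ to obtain

$$2Z+4\varrho\ge\frac6b\Delta+\Big(\frac{12}b-4\Big)Z\ge2\Delta .$$

In this range $\phi\le\min(1/4,\,3\Delta/2)$. Hence $2\cosh\phi-2\le0.4\Delta$ and $e^\phi\le1.3$, and the condition holds again.

For nodes $i$ and $j$, let $D_{ij}$ be the infimum of $\int_0^1g\,|\partial_\theta(Y,Z)|^2d\theta$ over $C^1$ paths in $\mathcal D$ that join $(Y_i,Z_i)$ to $(Y_j,Z_j)$. It lies between $1$ and $e^{1/4}$ times the squared Euclidean distance. Write $x_{ij}=x_j-x_i$, and similarly for $Y$ and $Z$.

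Evolve the point $\theta$ of such a path with the input $x_i+\theta x_{ij}$. The path stays in $\mathcal D$ and continues to join the two nodes. Along it $u=x_{ij}$ and $\int_0^1v\,d\theta=Y_{ij}$. Integrate the bound $u^2-uv$ over $\theta$ and time, and take the infimum over initial paths. The result is

$$D_{ij}(t_2)-D_{ij}(t_1)\le2\int_{t_1}^{t_2}(x_{ij}^2-x_{ij}Y_{ij})\,dt .$$

The first of Eqs. (A1) gives

$$\tfrac12\frac d{dt}\sum_{i<j}x_{ij}^2\le\sum_{i<j}\big[\sigma r\,x_{ij}Y_{ij}-(\sigma+\lambda_2)x_{ij}^2\big].$$

For $W=\sum_{i<j}(x_{ij}^2+\sigma rD_{ij})$ the cross terms cancel:

$$W(t_2)-W(t_1)\le-2\,[\lambda_2-\sigma(r-1)]\int_{t_1}^{t_2}\sum_{i<j}x_{ij}^2\,dt .$$

The cancellation used for Eq. (17) also gives

$$\frac d{dt}(Y_{ij}^2+Z_{ij}^2)\le-(Y_{ij}^2+Z_{ij}^2)+\frac76x_{ij}^2 .$$

If $\lambda_2>\sigma(r-1)$, these two inequalities imply Eq. (16). All differences between nodes then decay exponentially.

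Now suppose $\lambda_2<\sigma(r-1)$. Equilibria of Eq. (A1) correspond to critical points of

$$J=\tfrac12\sum_{i,j}L_{ij}x_ix_j+\frac\sigma2\sum_i\big[x_i^2-rb\ln(1+x_i^2/b)\big].$$

We use Clark's theorem [19] in its finite-dimensional form. It applies to an even, coercive $C^1$ function that vanishes at the origin and is negative on a sphere about the origin in an $m$-dimensional subspace. Such a function has at least $m$ pairs of nonzero critical points.

The function $J$ is even and coercive. Its Hessian at the origin is $L-\sigma(r-1)I$, which has at least two negative eigenvalues. There are thus at least two pairs of nonzero equilibria. Only one pair, with all $x_i$ equal to $\sqrt{b(r-1)}$ or all equal to its negative, is synchronous. The network therefore has a solution that never synchronizes.

Hence every such network synchronizes globally above, and fails to do so below,

$$\boxed{\ \lambda_2^{(c)}=\sigma(r-1).\ }\tag{A2}$$

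At $(\sigma,b,r)=(10,8/3,60)$ this is 590, compared with about 1787 from the bound of Ref. [13].

## Appendix B: Estimates for y-driving

In this appendix we prove Eq. (26). Put $j=10/\gamma$. Since $c>8/3$,

$$0<j<0.8,\qquad\beta=\frac4{15}j<\frac4{19},\qquad k=\frac{26}{15}j<1.4 .$$

### 1. Bounds on the coefficients

For the response, $\hat V=\hat y^2+(\hat z-r)^2$ satisfies

$$\tfrac12\frac{d\hat V}{dt}=-c\hat y^2+(c-1)y\hat y-b\hat z(\hat z-r)\le-\frac b2(\hat V-r^2)+\frac{(c-1)^2}{4(c-4/3)}\,y^2 .$$

The last coefficient is at most $c/4$. Since $\limsup y^2\le16r^2/15$, both $\limsup\hat V$ and $\limsup\hat x^2$ are at most $r^2(1+c/5)$.

Because $r<c$ strictly, the following bounds hold after a transient, also for the modified $\eta$ of Section IV B:

$$\xi\le\xi_*\equiv\frac{c^2(31+3c)}{60\gamma^2},\qquad\eta+\xi\le\frac c{\gamma^2}\Big[10+5\sqrt{16/15}+5\sqrt{1+c/5}\Big].\tag{B1}$$

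The inequality $5\sqrt a\le a+25/4$ shows that the bracket is at most $22.5+0.2c$. Using $c/\gamma=1-j$, we obtain

$$\eta+\xi\le0.2+1.85j-2.05j^2\le\zeta\equiv\min\Big(\frac14+\frac54j,\ \frac58,\ \frac65-j\Big).\tag{B2}$$

For the last step, each of the three differences is a quadratic in $j$ with positive leading coefficient and negative discriminant.

We will also need

$$2\beta+\zeta+\big(\sqrt{2\zeta}-\sqrt k\big)^2<0.95 .\tag{B3}$$

The left side is convex in $(\beta,\zeta,k)$, so it is convex in $j$ on each interval where $\zeta$ is linear. It is enough to check the endpoints of these intervals.

| $j$ | $\zeta$ | $2\beta$ | $k$ | Left side of (B3), rounded up |
|---|---|---|---|---|
| 0 | 1/4 | 0 | 0 | 0.750 |
| 0.3 | 5/8 | 4/25 | 13/25 | 0.943 |
| 0.575 | 5/8 | 23/75 | 299/300 | 0.947 |
| 0.8 | 2/5 | 32/75 | 104/75 | 0.907 |

### 2. Elimination of $p$

By its definition, $\rho\ge-\beta$. Hence $1+2\rho>1/2$.

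Suppose that $m\ge0$ satisfies

$$(\eta+m)(\beta+\rho)\ge k\xi .\tag{B4}$$

Since $X^2\le2\xi$, the two terms of Eq. (25) that contain $p$ sum to at least $-(\eta+m)(s-3n)^2/4$. Using $(s-3n)^2=6n^2+3u^2-2s^2$, we find

$$\mathcal Q-\tfrac12\delta u^2\ge C_ss^2+C_nn^2+C_uu^2-\frac m4(s-3n)^2,\tag{B5}$$

where

$$C_s=\tfrac32\eta+\chi-T+\rho,\qquad C_n=1-\tfrac52\eta-\chi+T+\rho,\qquad C_u=T(1+2\rho)-T'-\tfrac34\eta .$$

It remains to bound the right side of Eq. (B5) below by a fixed positive multiple of $n^2$.

### 3. The region $\eta>2\beta$

Here $T=\frac32\eta-\beta$ and $\rho=k\xi/\eta-\beta$, so Eq. (B4) holds with $m=0$. The coefficients satisfy

$$C_s=\chi+\beta+\rho\ge0,\qquad C_u=\big(\tfrac34\eta-\beta\big)(1+2\rho)\ge0,$$

$$C_n\ge1-2\beta-(\eta+\xi)-\xi\,(2-k/\eta).$$

If $\xi(2-k/\eta)$ is positive, Eq. (B2) bounds it by

$$(\zeta-\eta)(2-k/\eta)=2\zeta+k-2\eta-k\zeta/\eta\le\big(\sqrt{2\zeta}-\sqrt k\big)^2 .$$

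In either case, Eq. (B3) gives $C_n>0.05$.

### 4. The region $\eta\le2\beta$

Here $T=\eta$, and $T'=\eta'$ at almost all such times. We have

$$\rho=\tfrac{13}4\xi-\tfrac12\eta,\qquad k\xi=\eta(\beta+\rho)+\rho(2\beta-\eta),$$

$$C_s=\chi+\tfrac{13}4\xi,\qquad C_n=1-2\eta+\tfrac{13}4\xi-\chi,\qquad C_u=\tfrac14\eta+2\rho(\eta-\beta).$$

If $\rho\le0$, Eq. (B4) holds with $m=0$. Then $C_s\ge0$ and $C_n\ge1-4\beta>3/19$. Since $-\eta/2\le\rho\le0$ and $\eta-\beta\le\beta$, we also have $C_u\ge\eta(1/4-\beta)\ge0$.

If $\rho>0$, take $m=\rho(2\beta-\eta)/(\beta+\rho)$, which gives equality in Eq. (B4). By the Cauchy–Schwarz inequality, $(s-3n)^2\le(\rho^{-1}+\beta^{-1})(\rho s^2+9\beta n^2)$. Therefore

$$\frac m4(s-3n)^2\le\frac{13}8\xi s^2+\Big(\frac92\beta-\frac94\eta\Big)n^2 .$$

Also $C_u\ge-2\beta\rho\ge-k\xi$. Write $\chi=\theta\xi$ with $1\le\theta\le3$. The right side of Eq. (B5) is then at least

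$$\xi\Big[\Big(\theta+\frac{13}8\Big)s^2+\Big(3-\theta+\frac32k\Big)n^2-ku^2\Big]+\Big[1-\frac92\beta-\Big(\frac32k-\frac14\Big)\xi\Big]n^2 .\tag{B6}$$

Since $u=s-n$, the first bracket is nonnegative whenever

$$\frac k{\theta+13/8}+\frac k{3-\theta+3k/2}\le1 .$$

The left side is increasing in $k$ and convex in $\theta$. At $k=1.4$ it is below $0.88$ for $\theta=1$ and below $0.97$ for $\theta=3$. The first bracket is therefore nonnegative.

In the second bracket, $\frac32k-\frac14=(94-c)/(4\gamma)$. If $c\ge94$, that bracket is at least $1-\frac92\beta>1/19$. If $c<94$, Eq. (B1) bounds it below by

$$\frac{c-2}\gamma-\frac{94-c}{4\gamma}\,\xi_*=\frac{c^2(3c^2-11c+1406)+14400c-48000}{240\gamma^3}.$$

Now $3c^2-11c+1406>1395$ and $c>8/3$. The numerator therefore exceeds $9920+38400-48000=320$.

In every case the right side of Eq. (B5) is at least $\kappa_0n^2$, with $\kappa_0=\min\{1/20,\ 4/(3\gamma^3)\}$. This proves Eq. (26).
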